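\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Dbar}{\overline{\mathbb{D}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{keylem}[lem]{Key Lemma}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}

\title{A short proof of the injectivity of straightening maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Inou and Kiwi attached a straightening map to every post-critically finite polynomial with a Fatou critical point, and proved that this map is injective. We give a shorter proof in the same generality. The small filled Julia sets may touch, but we never analyze their points of contact. The area estimate comes from comparing the times at which an orbit leaves these sets, and the quasiconformal construction treats them one at a time. Combinatorial tuning is not needed.
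\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A small copy of the Mandelbrot set consists, apart from its root, of quadratic polynomials that share a pattern of landing rays and have a quadratic-like iterate. By the work of Douady and Hubbard~\cite{DH2}, such a polynomial is determined by the hybrid class of that iterate. Inou and Kiwi~\cite{IK} carried this picture to all degrees. Starting from a post-critically finite polynomial $f_0$, they defined a set of renormalizable polynomials and a straightening map $\chi$ on it. The first of their main results, on which their bijectivity theorems rest, says that $\chi$ is always injective \cite[Theorem~B]{IK}.

Our objective is a simpler proof of this theorem. We do not assume that $f_0$ is hyperbolic or primitive, and we allow parabolic points. The compactness and surjectivity results of~\cite{IK} are not treated here.

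\medskip
As in~\cite{IK}, we use a pull-back argument with three ingredients. Each is obtained more directly.

The first ingredient is that the points of the filled Julia set which never reach a small filled Julia set have zero area. An orbit may converge to the union of the small Julia sets by passing from one to another near points where they touch. Inou and Kiwi control these passages using general theorems on typical orbits, the fact that the contact points are eventually repelling, a subdivision by rays through these points, and quotient tori. We replace all this with one observation. From a given time on, follow the orbit along each small Julia set until it moves a definite distance away, and take the \emph{latest} of these exit times. A disk of definite size at that time pulls back univalently, since it misses each small Julia set at that set's own exit time.

The second ingredient is that two polynomials with the same straightening have the same rational lamination. In~\cite{IK} this comes from the structure of invariant laminations and the theory of combinatorial tuning. We prove it by a short induction on the map that sends a ray to the next ray with the same landing point.

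The third ingredient is a quasiconformal map with which to start the pull-back. We build one for each small Julia set separately and use it only on the puzzle piece of that set.

\medskip
The zero area statement goes back to Epstein and Yampolsky~\cite{EY}, for intertwined cubic polynomials. Petersen and Zakeri~\cite{PZ} prove injectivity for a family of non-primitive cubic straightening maps, with an area estimate based on hyperbolic geometry. Shen and Wang~\cite{SW} proved that $\chi$ is surjective when $f_0$ is hyperbolic and primitive.

From~\cite{IK} we take the overall plan, the statement of the key lemma, the possibly disconnected puzzle pieces, the idea of Lemma~\ref{lem-access}, and the use of quotient annuli to match rays. We use none of its results, except that $\chi$ is well defined. The pull-back argument is due to Thurston and Sullivan, and Lemma~\ref{lem-adapted} is the gluing argument of~\cite[Chapter~I]{DH2}. The passage from univalent pull-backs to zero area is classical (see~\cite[Chapter~3]{McM}).

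\section{Outline of results}

We recall the definitions of~\cite{IK}, state the theorem, and list the classical facts used in its proof.

\subsection{Rays and sectors}
Let $f$ be a monic centered polynomial of degree $d\ge2$ with connected filled Julia set $K(f)$. Write $\varphi_f$ for its B\"ottcher map, $G_f$ for its Green function, $R_f(\theta)$ for its external rays and $\gamma_f(\theta)$ for their landing points. \emph{All angles and rays are rational}, and ``preperiodic'' includes ``periodic''. The \emph{rational lamination} $\lambda_f$ identifies $\theta$ and $\theta'$ when $\gamma_f(\theta)=\gamma_f(\theta')$.

Fix a post-critically finite $f_0$ with at least one Fatou critical point. Let $\lambda_0=\lambda_{f_0}$, and let $\cC(\lambda_0)$ be the set of $f$ with $\lambda_f\supset\lambda_0$. We call the bounded Fatou components of $f_0$ \emph{gaps}. For a gap $w$, put $w^+=f_0(w)$ and $\delta(w)=\deg(f_0|_w)$. The gap is \emph{critical} if $\delta(w)>1$. Let $\cV$ be the finite set formed by the critical gaps and their forward images. An angle $\theta$ is \emph{on $w$} if $\gamma_{f_0}(\theta)\in\partial w$.

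A \emph{pair} consists of two distinct $\lambda_0$-equivalent angles. For $f\in\cC(\lambda_0)$, the two closed rays of a pair cut $\C$ into two open sectors. We match the sectors of $f$ with those of $f_0$ by the angles of the rays they contain. The \emph{$w$-sector} is the one that, for $f_0$, contains $w$. The \emph{small filled Julia set} $K_f(w)$ consists of the points of $K(f)$ that lie in the closure of the $w$-sector of every pair.

\subsection{Renormalization and straightening}
For a critical gap $v$, let $\ell_v\ge1$ be minimal such that $\sigma(v)=f_0^{\ell_v}(v)$ is critical. A polynomial $f\in\cC(\lambda_0)$ is \emph{renormalizable}, written $f\in\cR(\lambda_0)$, if there are topological disks $V'_v\Subset V_v$ such that
\[
 f^{\ell_v}:V'_v\to V_{\sigma(v)}
\]
is proper of degree $\delta(v)$ for each critical $v$, and the filled Julia set of this system has connected fibers equal to the sets $K_f(v)$.

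The models are families $P=(P_v)$ of monic centered polynomials of degrees $\delta(v)$, where $P_v$ maps the $v$-th copy of $\C$ to the $\sigma(v)$-th copy. We require the fibers $K_P(v)$ of the filled Julia set to be connected. The B\"ottcher maps $b_v:\C\setminus K_P(v)\to\C\setminus\Dbar$ then satisfy $b_{\sigma(v)}\circ P_v=b_v^{\delta(v)}$.

An \emph{internal angle system} marks a preperiodic point on the boundary of each critical gap $v$. Let $\theta_v$ be an angle landing there. The \emph{straightening} $\chi(f)$ of $f\in\cR(\lambda_0)$ is the unique model $P$ for which there are quasiconformal maps $\xi_v$, defined near $K_f(v)$, such that:
\begin{itemize}
\item $\xi_v(K_f(v))=K_P(v)$ and $\xi_{\sigma(v)}\circ f^{\ell_v}=P_v\circ\xi_v$;
\item $\bar\partial\xi_v=0$ almost everywhere on $K_f(v)$;
\item $\xi_v(R_f(\theta_v))$ defines the same access to $K_P(v)$ as the ray of angle $0$.
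\end{itemize}

\subsection{Injectivity}
\begin{introtheorem}[Inou--Kiwi]\label{thm-main}
For every post-critically finite $f_0$ with a Fatou critical point and every internal angle system, the straightening map $\chi$ is injective on $\cR(\lambda_0)$.
\end{introtheorem}

\emph{From now on, $f_1,f_2\in\cR(\lambda_0)$ satisfy $\chi(f_1)=\chi(f_2)=P$, and $f$ stands for either of them.} We shorten the subscript $f_j$ to $j$, for $j=0,1,2$. The map $h=\varphi_2^{-1}\circ\varphi_1$ conjugates $f_1$ to $f_2$ on the basin of infinity. We will show that $h$ is the identity.

\subsection{Classical facts}
We use the standard theory of Fatou components and external rays~\cite{Mi}. In particular, $\gamma_f(\theta)$ eventually maps to a repelling or parabolic cycle. Finitely many rays land at $x=\gamma_f(\theta)$, and their angles have a common preperiod and period. They cover the rays landing at $f(x)$ exactly $\deg_xf$ times, and consecutive rays go to consecutive rays.

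The following facts about $f_0$ are in~\cite{DH1}. Rays land at every preperiodic point of $J(f_0)$. A gap $w$ is a Jordan domain, and $f_0:\partial w\to\partial w^+$ is a covering of degree $\delta(w)$. Each gap contains just one preperiodic point, its center, which is its only possible critical point. Every gap eventually maps to a critical gap. Two points $a,a'\in K(f_0)$ are joined by a unique regulated arc $[a,a']$. A preperiodic point of $J(f_0)$ interior to this arc is the landing point of a pair that separates $a$ from $a'$. Finally, a finite forward invariant set containing the critical points spans a finite forward invariant regulated tree, which meets the boundary of each gap in a finite set.

Besides compactness and the removability of points and analytic arcs, we need three facts about quasiconformal maps. These maps are always sense-preserving.
\begin{itemize}
\item[(Q1)] Let $\phi$ be locally quasiconformal near a continuum $S\subset\hat\C$ and injective on $S$. Then a quasiconformal homeomorphism of $\hat\C$ agrees with $\phi$ near $S$ \cite[Theorem~II.8.1]{LV}. If $S$ is full and $S,\phi(S)\subset\C$, it can be chosen to fix $\infty$.
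\item[(Q2)] Let $A_1,A_2$ be closed annuli in Riemann surfaces. A quasiconformal embedding of a neighborhood of $\partial A_1$ that maps $\partial A_1$ onto $\partial A_2$, inner side to inner side, agrees near $\partial A_1$ with a quasiconformal homeomorphism $A_1\to A_2$ \cite[Section~2.3]{BF}.
\item[(Q3)] If a homeomorphism $\phi$ of $\C$ is the identity on a compact set $K$ and is quasiconformal off $K$, then it is quasiconformal, and $\bar\partial\phi=0$ almost everywhere on $K$. This is Rickman's lemma \cite[Chapter~I, Lemma~2]{DH2}.
\end{itemize}

\section{Yoccoz puzzles}

In this section we cut the plane of $f$ along the pairs of $\lambda_0$. We start with a well-known property of $f_0$.

\begin{lem}\label{lem-separation}
Two distinct preperiodic points $a,a'\in K(f_0)$ lie in opposite open sectors of some pair, unless they belong to the closure of one gap. In particular, any two gaps are separated by a pair.
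\end{lem}

\begin{proof}
We look for a preperiodic point of $J(f_0)$ interior to $[a,a']$. Let $H$ be the regulated tree spanned by the orbits of $a$, $a'$ and the critical points. If $[a,a']$ meets a gap $w$, it leaves $\overline w$ at an interior point. This point belongs to the finite forward invariant set $H\cap\bigcup_n\partial f_0^n(w)$, so it is preperiodic.

Otherwise $[a,a']\subset J(f_0)$. Suppose that no interior point is preperiodic. Then none is precritical, so each $f_0^n$ maps $[a,a']$ homeomorphically onto $[f_0^n(a),f_0^n(a')]$. One of these arcs is mapped onto itself by an iterate fixing both ends. The ends are repelling, so there is a fixed point between them, a contradiction.
\end{proof}

Given $p\ge1$ and $n\ge0$, let
\[
 \Theta^n=\{\theta;\ d^{n+p}\theta=d^n\theta\},\qquad
 \Gamma_f^n=\{G_f\ge d^{-n}\}\cup\bigcup_{\theta\in\Theta^n}\overline{R_f(\theta)}.
\]
The finite set $\Theta^n$ is a union of $\lambda_f$-classes, and $\Gamma_f^{n+1}=f^{-1}(\Gamma_f^n)\supset\Gamma_f^n$. The landing points in $\Gamma_f^n$ are its \emph{vertices}. A \emph{piece of depth $n$} is a component $Q$ of $\C\setminus\Gamma_0^n$. It is simply connected. The piece containing a gap $w$ is denoted by $Q^n(w)$.

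Let $Q_f$ be the union of the components of $\C\setminus\Gamma_f^n$ that meet some $R_f(\theta)$ for which $R_0(\theta)$ meets $Q$. Distinct pieces are separated by a pair in $\Theta^n$, so the sets $Q_f$ partition $\C\setminus\Gamma_f^n$. The set $Q_f$ may be disconnected, as $\lambda_f$ may be larger than $\lambda_0$. However, $\partial Q_f$ is always traced by one closed path, which follows the ray segments and equipotential arcs corresponding to those of $\partial Q$.

\begin{lem}\label{lem-pieces}
Let $w$ be a gap.
\begin{enumerate}
\item If $Q$ has depth $n+1$ and $Q'=f_0(Q)$, then $f:Q_f\to Q'_f$ is proper, of the same degree as $f_0:Q\to Q'$.
\item $K_f(w)=\bigcap_{n,p}\overline{Q^n_f(w)}$ and $f(K_f(w))=K_f(w^+)$.
\item Whether $\gamma_f(\theta)\in K_f(w)$ depends only on $\theta$, $w$ and $\lambda_f$. It holds if $\theta$ is on $w$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Each component of $Q_f$ is mapped properly onto a component of $Q'_f$. Each component of $Q'_f$ meets a ray, and the number of preimages in $Q_f$ of a point on a ray is determined by the angles.

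(ii) The set $Q^n_f(w)$ lies in $\{G_f<d^{-n}\}$ and in the $w$-sector of each pair in $\Theta^n$. So the intersection is contained in $K_f(w)$. Conversely, a point of $K(f)$ outside $\overline{Q^n_f(w)}$ is cut off from $Q^n_f(w)$ by a pair on its boundary path, so it is not in $K_f(w)$. The compact sets $\overline{Q^n_f(w)}$ decrease when $n$ grows and when $p$ is replaced by a multiple. Hence the second equality follows from~(i).

(iii) We have $\gamma_f(\theta)\in K_f(w)$ exactly when $\theta$ is $\lambda_f$-equivalent to every pair that separates $R_0(\theta)$ from $w$. If $\theta$ is on $w$, such a pair lands at $\gamma_0(\theta)$, so it is already $\lambda_0$-equivalent to $\theta$.
\end{proof}

\section{Polynomial-like maps}

Here we describe $f$ near the sets $K_f(w)$ for $w\in\cV$, and then locate its critical points.

\subsection{Coordinates}
For a non-critical $w\in\cV$, let $v=f_0^k(w)$ be the first critical gap in its orbit. Put $K_P(w)=K_P(v)$, $b_w=b_v$ and $P_w=\mathrm{id}$, and choose an angle $\theta_w$ on $w$ with $d^k\theta_w=\theta_v$. Then $b_{w^+}\circ P_w=b_w^{\delta(w)}$ for all $w\in\cV$.

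\begin{lem}\label{lem-coordinates}
There are quasiconformal homeomorphisms $\xi_w$ of $\C$, for $w\in\cV$, such that $\xi_w(K_f(w))=K_P(w)$, $\bar\partial\xi_w=0$ almost everywhere on $K_f(w)$, and
\[
 \xi_{w^+}\circ f=P_w\circ\xi_w\quad\text{near }K_f(w).
\]
For critical $w$, they agree near $K_f(w)$ with the maps in the definition of $\chi(f)$.
\end{lem}

\begin{proof}
Let $v$ be critical and $\ell=\ell_v$. An angle on $v^+$ has at least $\delta(v)$ preimages on $v$, and the corresponding rays of $f$ land on $K_f(v)$. So $f$ has degree at least $\delta(v)$ on $V'_v$. The proper map $f^\ell:V'_v\to V_{\sigma(v)}$ has degree $\delta(v)$, and degrees multiply. Hence $f^{\ell-i}$ is univalent on $f^i(V'_v)$ for $0<i<\ell$.

By Lemma~\ref{lem-pieces}(ii), this domain contains $K_f(w)$ for $w=f_0^i(v)$, and $f^{\ell-i}$ maps $K_f(w)$ onto $K_f(\sigma(v))$. Set $\xi_w=\xi_{\sigma(v)}\circ f^{\ell-i}$ near $K_f(w)$. Every non-critical $w\in\cV$ arises in this way. Finally, extend all the maps to $\C$ by (Q1).
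\end{proof}

Let $\beta_w=b_w\circ\xi_w:\C\setminus K_f(w)\to\C\setminus\Dbar$. For $r>1$ close to $1$, put
\[
 U_w=K_f(w)\cup\{|\beta_w|<r\},\qquad
 U'_w=K_f(w)\cup\{|\beta_w|^{\delta(w)}<r\}\subset U_w .
\]
Then $f:U'_w\to U_{w^+}$ is proper of degree $\delta(w)$, and
\begin{equation}\label{eq-beta}
 \beta_{w^+}\circ f=\beta_w^{\delta(w)}\quad\text{on }U'_w\setminus K_f(w).
\end{equation}
The orbit of $w$ contains critical gaps infinitely often, so \eqref{eq-beta} gives
\begin{equation}\label{eq-trap}
 f^i(z)\in U'_{f_0^i(w)}\ \text{ for all }i\ge0\quad\Longrightarrow\quad z\in K_f(w).
\end{equation}
We write $\xi_{j,w}$, $\beta_{j,w}$, $U'_{j,w}$ for these objects when $f=f_j$.

\subsection{Critical points}
Using Lemmas~\ref{lem-separation} and~\ref{lem-pieces}(ii), we fix $p$ and $N$ once and for all so that:
\begin{itemize}
\item $\Theta^N$ contains the angles $\theta_w$ and the angles landing at critical points of $f_0$;
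\item the pieces $Q^N(w)$, for $w\in\cV$, are distinct;
\item $\overline{Q^N_j(w)}\subset U'_{j,w}$ for $w\in\cV$ and $j=1,2$.
\end{itemize}
Let $n>N$. By the Riemann--Hurwitz formula, $f_0$ has degree $\delta(w)$ on $Q^n(w)$ for $w\in\cV$, and degree one on every other piece of depth $n$. By Lemma~\ref{lem-pieces}(i), the same holds for $f$. Let
\[
 X=X_f=\bigcup_{w\in\cV}K_f(w).
\]
This set is compact and forward invariant.

\begin{lem}\label{lem-critical}
\begin{enumerate}
\item Every critical point of $f$ lies in $X$ or is a vertex of $\Gamma_f^{N+1}$.
\item Every bounded Fatou component of $f$ eventually maps into $X$.
\item A periodic landing point outside $X$ is repelling.
\end{enumerate}
\end{lem}

\begin{proof}
(i) A critical point that is not a vertex lies in a set $Q_f$ of depth $N+1$ on which the degree exceeds one. Hence it lies in some $U'_w$, and by~\eqref{eq-beta} it lies in $K_f(w)$.

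(ii) By Sullivan's theorem, it suffices to find in each cycle of components one component $\Omega\subset X$. A component lies in one open sector of each pair. Therefore $\Omega\subset K_f(w)$ as soon as $K_f(w)$ contains one point of $\Omega$ or two points of $\partial\Omega$. An attracting or parabolic cycle of components contains a critical point, which is in $X$ by~(i). The boundary of a Siegel disk lies in the closure of the critical orbits, so by~(i) all but finitely many of its points are in $X$.

(iii) A parabolic point is on the boundary of a periodic component, so it is in $X$.
\end{proof}

\section{Laminations}

We now compare the landing of rays for $f_1$ and $f_2$. Let $w\in\cV$ and suppose that $\gamma_j(\theta)\in K_j(w)$. By Lindel\"of's theorem, the curve $\beta_{j,w}(R_j(\theta))$ converges to a point $e^{2\pi it}$ of the unit circle, and $b_w^{-1}$ has radial limit $\xi_{j,w}(\gamma_j(\theta))$ there. We write $t=t_j(\theta)$. These curves are disjoint and come from $\infty$, so $t_j$ weakly preserves cyclic order. The marking gives $t_j(\theta_w)=0$. Put $\psi_w=\xi_{2,w}^{-1}\circ\xi_{1,w}$.

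\begin{lem}\label{lem-access}
If $\gamma_j(\theta)\in K_j(w)$ for $j=1,2$, then $t_1(\theta)=t_2(\theta)$, and hence $\psi_w(\gamma_1(\theta))=\gamma_2(\theta)$. In particular, $\lambda_1$ and $\lambda_2$ agree on the angles on $w$.
\end{lem}

\begin{proof}
Let $D$ be the degree of $f_0^n$ on $w$. Choose $D$ angles $s_0=\theta_w,s_1,\dots,s_{D-1}$ on $w$, in cyclic order, with the same image under multiplication by $d^n$. By~\eqref{eq-beta}, the ends of the curves $\beta_{j,w}(R_j(s_k))$ are the $D$ distinct lifts of one curve under $\zeta\mapsto\zeta^D$. Thus $t_j(s_k)=k/D$ for both $j$. By monotonicity, $t_1(\theta)$ and $t_2(\theta)$ lie in a common arc of length $1/D$. Now let $n\to\infty$. The last assertion follows from Lemma~\ref{lem-pieces}(iii) and the injectivity of $\psi_w$.
\end{proof}

\begin{prop}\label{prop-lamination}
$\lambda_1=\lambda_2$.
\end{prop}

\begin{proof}
For $j=0,1,2$, let $\nu_j(\theta)$ be the first angle after $\theta$, counterclockwise, that is $\lambda_j$-equivalent to $\theta$. (It is $\theta$ itself, after a full turn, if there is no other.) Then $\nu_j(d\theta)=d\nu_j(\theta)$, and $\nu_j(\theta)$ comes no later than $\nu_0(\theta)$. We must show that $\nu_1=\nu_2$.

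Suppose that $\theta'=\nu_j(\theta)$ differs from $\nu_0(\theta)$. Then $a'=\gamma_0(\theta')$ lies in the open sector $S$ from $R_0(\theta)$ to $R_0(\nu_0(\theta))$, whose tip is $a=\gamma_0(\theta)$. No pair has $a$ and $a'$ in opposite open sectors. Indeed, such a pair would be linked with $\{\theta,\theta'\}$, so all four rays of $f_j$ would land together, contrary to the choice of $\theta'$. By Lemma~\ref{lem-separation}, $a$ and $a'$ are on the boundary of a gap in $S$. Only one gap in $S$ has $a$ on its boundary: two such gaps would be separated by a pair landing at $a$, and no ray in $S$ lands at $a$. Call this gap $w(\theta)$. We have shown that
\begin{equation}\label{eq-next}
 \nu_j(\theta)\ne\nu_0(\theta)\quad\Longrightarrow\quad
 \theta\text{ and }\nu_j(\theta)\text{ are on }w(\theta)\text{ and are not }\lambda_0\text{-equivalent}.
\end{equation}

Now suppose that $\nu_1(\theta)\ne\nu_2(\theta)$. Then $w=w(\theta)$ is defined, and we choose $\theta$ so that $w$ reaches $\cV$ in as few steps as possible. By symmetry, assume that $\theta'=\nu_1(\theta)$ comes before $\theta''=\nu_2(\theta)$. Then $\theta'$ is on $w$, and it is $\lambda_1$-equivalent but not $\lambda_2$-equivalent to $\theta$. By Lemma~\ref{lem-access}, $w\notin\cV$, so $f_0$ is injective on $\partial w$.

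It follows that $d\theta'=\nu_1(d\theta)$ differs from $\nu_0(d\theta)$, and that $w(d\theta)=w^+$. By minimality, $d\theta''=d\theta'$. In particular $\theta''\ne\nu_0(\theta)$, so $\theta''$ is on $w$ by~\eqref{eq-next}. Injectivity on $\partial w$ gives $\gamma_0(\theta')=\gamma_0(\theta'')$. Hence $\theta'$ is $\lambda_2$-equivalent to $\theta$, a contradiction.
\end{proof}

We may therefore extend $h$ injectively to the landing points by $h(\gamma_1(\theta))=\gamma_2(\theta)$. By Lemmas~\ref{lem-pieces}(iii) and~\ref{lem-access}, a landing point $x$ lies in $K_1(w)$ if and only if $h(x)\in K_2(w)$, and then $h(x)=\psi_w(x)$.

\section{Quasiconformal maps}

This section produces, for each $w\in\cV$, a quasiconformal map equal to $h$ on $\Gamma_1^N$ and to $\psi_w$ on $K_1(w)$.

Let $\cT$ be the set of quasiconformal homeomorphisms of $\C$ that fix $\Dbar$ pointwise. For $\tau\in\cT$, define
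\[
 [\tau]_w=
 \begin{cases}
  \psi_w&\text{on }K_1(w),\\
  \beta_{2,w}^{-1}\circ\tau\circ\beta_{1,w}&\text{elsewhere}.
 \end{cases}
\]
We call such maps \emph{$w$-adapted}.

\begin{lem}\label{lem-adapted}
A $w$-adapted map is a quasiconformal homeomorphism of $\C$, and its $\bar\partial$-derivative vanishes almost everywhere on $K_1(w)$.
\end{lem}

\begin{proof}
Let $\hat\tau$ be the identity on $K=K_P(w)$ and $b_w^{-1}\circ\tau\circ b_w$ elsewhere, so that $[\tau]_w=\xi_{2,w}^{-1}\circ\hat\tau\circ\xi_{1,w}$. The maps $\tau^{\pm1}$ are quasisymmetric and fix the unit circle pointwise. So $\tau$ moves points near the circle a bounded hyperbolic distance in $\hat\C\setminus\Dbar$. Hence $|\hat\tau(z)-z|=O(\dist(z,K))$ near $K$, and $\hat\tau$ is a homeomorphism. Apply (Q3).
\end{proof}

\begin{lem}\label{lem-fan}
For $j=1,2$, let $|\rho_j|>1$, and let $C_j^1,\dots,C_j^k$ be disjoint arcs in $\C^*$ from $0$ to $\infty$, listed in cyclic order and each invariant under $z\mapsto\rho_jz$. Let $H$ be locally quasiconformal near $\bigcup_iC_1^i$, map each $C_1^i$ homeomorphically onto $C_2^i$, and satisfy $H(\rho_1z)=\rho_2H(z)$. Then a quasiconformal homeomorphism of $\C$ fixing $0$ agrees with $H$ near $\bigcup_iC_1^i$.
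\end{lem}

\begin{proof}
The arcs cut the torus $\C^*/\langle\rho_j\rangle$ into $k$ annuli, and $H$ descends to a map near their boundaries. Extend it across each annulus by (Q2). Lift the extension to the sector above that annulus so that it equals $H$ along one side. Along the other side it is $\rho_2^mH$ for some integer $m$. After composing the extension with a suitable Dehn twist, we have $m=0$. The resulting maps on the sectors fit together.
\end{proof}

Arcs and maps given only near $0$ can be prolonged by invariance, so the lemma also applies to germs. A \emph{tail} of a ray is a subarc ending at its landing point.

\begin{prop}\label{prop-initial}
For each $w\in\cV$, some $w$-adapted map equals $h$ on $\Gamma_1^N$.
\end{prop}

\begin{proof}
\emph{Step 1. For each $u\in\cV$, some $u$-adapted map equals $h$ near a tail of every ray of $\Gamma_1^N$ landing on $K_1(u)$.}

Group these rays by the value $t=t_1(\theta)=t_2(\theta)$, and fix one group. Near $e^{2\pi it}$ use the coordinate $z=\log\zeta-2\pi it$. The tails of the curves $\beta_{j,u}(R_j(\theta))$ become arcs in the right half-plane ending at $0$. Their order is the same for $j=1,2$. Indeed, it is the order of the angles, counted from a ray with a different value of $t$, such as one of the rays in the proof of Lemma~\ref{lem-access}.

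Choose $n\ge N$ and a multiple $q$ of $p$ with $f_0^{n+q}(u)=f_0^n(u)$. The maps $f_j^n$ and $f_j^{n+q}$ both send $R_j(\theta)$ to $R_j(d^n\theta)$. By~\eqref{eq-beta}, they read $z\mapsto D'z$ and $z\mapsto D'Dz$ in our coordinates, where $D>1$ and $D'$ do not depend on $j$. So the arcs are invariant under $z\mapsto Dz$. Since $h$ conjugates $f_1$ to $f_2$, the map $H=\beta_{2,u}\circ h\circ\beta_{1,u}^{-1}$ commutes with $z\mapsto Dz$ near them.

Apply Lemma~\ref{lem-fan} to these arcs and the two imaginary half-axes, taking $H$ to be the identity near the half-axes. Use the resulting map in the right half-plane and the identity in the left one. Do this at each of the finitely many points $e^{2\pi it}$, and use the identity near the rest of $\Dbar$. By (Q1) we obtain $\tau\in\cT$, and $[\tau]_u$ is the required map.

\smallskip
\emph{Step 2. At each vertex $x$ of $\Gamma_1^N$, some quasiconformal germ equals $h$ near a tail of every ray landing at $x$.}

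Suppose first that $x$ is periodic. If $x\in X_1$, use Step~1. Otherwise $h(x)\notin X_2$, and both $x$ and $h(x)$ are repelling by Lemma~\ref{lem-critical}(iii). Then apply Lemma~\ref{lem-fan} to the rays and $h$, in linearizing coordinates for $f_1^p$ and $f_2^p$.

In general $f_1^N(x)$ is periodic. The local degrees of $f_1^N$ at $x$ and of $f_2^N$ at $h(x)$ are equal, because they are determined by $\lambda_1=\lambda_2$. So the germ at $f_1^N(x)$ lifts to $x$. Choose the lift that agrees with $h$ along one tail. It preserves cyclic order, so it agrees with $h$ near all the tails.

\smallskip
\emph{Step 3.} The set $S=K_1(w)\cup\Gamma_1^N\cup\{\infty\}$ is a continuum, since $\theta_w\in\Theta^N$. Take the map of Step~1 near $K_1(w)$, the germs of Step~2 at the vertices outside $K_1(w)$, and $h$ near the rest of $S$. These germs are compatible. They define a locally quasiconformal map near $S$, which is injective on $S$ by the remark after Proposition~\ref{prop-lamination}. Extend it by (Q1). The extension agrees with a $w$-adapted map near $K_1(w)$, so it is $w$-adapted.
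\end{proof}

\section{Injectivity of straightening maps}

The remaining ingredient is the area estimate.

\begin{keylem}\label{keylem}
The set $K(f)\setminus\bigcup_{n\ge0}f^{-n}(X)$ has zero area.
\end{keylem}

We deduce the theorem in Section~\ref{ss-theorem} and prove the key lemma in Section~\ref{ss-key}.

\subsection{Proof of Theorem~\ref{thm-main}}\label{ss-theorem}
We construct quasiconformal homeomorphisms $\Phi_n$ of $\C$, for $n\ge N$, such that:
\begin{itemize}
\item[(a)] $\Phi_n=h$ on $\Gamma_1^n$;
\item[(b)] for each $w\in\cV$, $\Phi_n$ agrees on $Q_1^n(w)$ with a $w$-adapted map;
\item[(c)] $f_2\circ\Phi_{n+1}=\Phi_n\circ f_1$.
\end{itemize}
A homeomorphism satisfying (a) maps $Q_1$ onto $Q_2$ for every piece $Q$ of depth $n$.

To define $\Phi_N$, use on $Q_1^N(w)$ the map that Proposition~\ref{prop-initial} gives for $w$. On the rest of the plane, use any one of these maps. They all agree on $\Gamma_1^N$, and analytic arcs and points are removable, so $\Phi_N$ is a quasiconformal homeomorphism.

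Given $\Phi_n$, set $\Phi_{n+1}=h$ on $\Gamma_1^{n+1}$, and consider a piece $Q$ of depth $n+1$.

Suppose that $Q$ contains no gap of $\cV$. Then $f_j$ is injective on $Q_j$, and we set $\Phi_{n+1}=(f_2|_{Q_2})^{-1}\circ\Phi_n\circ f_1$ on $Q_1$. This matches $h$ continuously at every point $y\in\partial Q_1$ that is not a vertex. Indeed, the local branch of $f_2^{-1}\circ\Phi_n\circ f_1$ sending $y$ to $h(y)$ preserves orientation and equals $h$ on $\Gamma_1^{n+1}$. So it maps $Q_1$ into $Q_2$ near $y$, and coincides there with our map.

Suppose that $Q=Q^{n+1}(w)$ with $w\in\cV$, and put $\delta=\delta(w)$. By (b), $\Phi_n=[\tau]_{w^+}$ on $Q_1^n(w^+)$ for some $\tau\in\cT$. Let $\tilde\tau\in\cT$ be the lift with $\tilde\tau(\zeta)^\delta=\tau(\zeta^\delta)$, and set $\Phi_{n+1}=[\tilde\tau]_w$ on $Q_1$. The maps $F_j=\xi_{j,w^+}^{-1}\circ P_w\circ\xi_{j,w}$ have degree $\delta$, agree with $f_j$ on $U'_{j,w}\supset\overline{Q_j}$, and satisfy
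\[
 F_2\circ[\tilde\tau]_w=[\tau]_{w^+}\circ F_1 .
\]
Since $Q_j$ covers $Q_j^n(w^+)$ with degree $\delta$, it is the full preimage of this set under $F_j$. Hence $[\tilde\tau]_w$ maps $Q_1$ onto $Q_2$, and (c) holds on $Q_1$.

We check that $[\tilde\tau]_w=h$ on the closed path $\partial Q_1$. At the points of $K_1(w)$, both maps equal $\psi_w$. There is such a point on the path, namely $\gamma_1(\theta_w)$. On the rest of the path, both maps are lifts of $h\circ f_1$ under $f_2$. By~\eqref{eq-beta}, the quotient
\[
 (\beta_{2,w}\circ[\tilde\tau]_w)\big/(\beta_{2,w}\circ h)
\]
is therefore a locally constant $\delta$-th root of unity. Each maximal subpath off $K_1(w)$ ends along a ray $R_1(\theta)$ landing on $K_1(w)$. There the numerator tends to $e^{2\pi it_1(\theta)}$ and the denominator to $e^{2\pi it_2(\theta)}$. By Lemma~\ref{lem-access}, the quotient is $1$.

We have thus defined a homeomorphism between the complements of the vertices. By (c), it has the same maximal dilatation as $\Phi_n$. It extends across the vertices, and the induction is complete.

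\smallskip
By (b) and Lemma~\ref{lem-adapted}, $\bar\partial\Phi_N=0$ almost everywhere on $X_1$. By (c), $\bar\partial\Phi_{N+k}=0$ almost everywhere on $f_1^{-k}(X_1)$, and these sets increase with $k$. Moreover, $\Phi_n=h$ on $\{G_1\ge d^{-n}\}$. By the key lemma, the complex dilatations of the $\Phi_n$ tend to $0$ almost everywhere. The $\Phi_n$ are uniformly quasiconformal and agree near $\infty$, so a subsequence converges to a conformal automorphism of $\C$ extending $h$. As $f_1$ and $f_2$ are monic and centered, $h(z)=z+O(1/z)$. Hence $h$ is the identity and $f_1=f_2$. \qed

\subsection{Proof of the key lemma}\label{ss-key}
Let $Y$ be the set of points of the critical orbits that lie outside $X$. By Lemma~\ref{lem-critical}, $Y$ is finite and its cycles are repelling. The set $X\cup Y$ is forward invariant and contains the critical values. Fix $\varepsilon>0$ so small that:
\begin{itemize}
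\item the closed $\varepsilon$-neighborhood of $K_f(w)$ lies in $U'_w$, for each $w\in\cV$;
\item an orbit that stays within $\varepsilon$ of $Y$ from some time on eventually lands in $Y$.
\end{itemize}
The second condition can be met because such an orbit must shadow an orbit in $Y$, and therefore a repelling cycle.

Let $z\in K(f)$ have an orbit $z_i=f^i(z)$ that avoids $X\cup Y$. Since $Y$ has only countably many iterated preimages, it suffices to show that $z$ is not a density point of $K(f)$. By Lemma~\ref{lem-critical}(ii), $z\in J(f)$. There are infinitely many $k$ with $\dist(z_k,Y)\ge\varepsilon$. Fix one.

For $w\in\cV$ and $i\ge k$, write $w_i=f_0^{i-k}(w)$. Define the \emph{exit time}
\[
 m(w)=\min\{i\ge k;\ \dist(z_i,K_f(w_i))\ge\varepsilon\}.
\]
It is finite by~\eqref{eq-trap}. \emph{Choose $w$ for which $m=m(w)$ is largest.}

There is $\varepsilon'\in(0,\varepsilon]$, independent of $k$, such that $B(z_m,\varepsilon')$ pulls back univalently to each time $i\in[k,m]$. This is trivial if $m=k$. If $m>k$, then $z_m$ lies in the image of the closed $\varepsilon$-neighborhood of $K_f(w_{m-1})$, a compact subset of $U_{w_m}$. So for a fixed small $\varepsilon'$,
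\[
 B(z_m,\varepsilon')\subset U_{w_m}\setminus K_f(w_m).
\]
For $k\le i<m$, the point $z_i$ lies in $U'_{w_i}\setminus K_f(w_i)$. This set is contained in $U_{w_i}\setminus K_f(w_i)$, and $f$ maps it onto $U_{w_{i+1}}\setminus K_f(w_{i+1})$ as an unbranched covering. Lifting step by step, we obtain univalent branches $g_i$ of $f^{-(m-i)}$ on $B(z_m,\varepsilon')$ with $g_i(z_m)=z_i$.

These branches take values in a fixed bounded set. By Cauchy's estimate, there is $\rho\in(0,\varepsilon']$, independent of $k$, such that the disk $B=B(z_m,\rho)$ satisfies
\[
 g_i(B)\subset B(z_i,\varepsilon)\qquad(k\le i\le m).
\]
In particular, $g_k(B)$ misses $Y$. Now let $u$ be any gap in $\cV$. Its exit time $i=m(u)$ is at most $m$, so
\[
 f^{i-k}(g_k(B))=g_i(B)\subset B(z_i,\varepsilon),
\]
and this disk misses $K_f(u_i)=f^{i-k}(K_f(u))$. Hence $g_k(B)$ misses $K_f(u)$. The simply connected domain $g_k(B)$ is thus disjoint from $X\cup Y$, and it pulls back univalently from time $k$ to time $0$.

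We conclude that, for arbitrarily large $m$, there is a univalent branch $g$ of $f^{-m}$ on $B(z_m,\rho)$ with $g(z_m)=z$. The derivatives $g'(z_m)$ tend to $0$. Otherwise, by Koebe's one-quarter theorem, infinitely many iterates would be uniformly bounded on a neighborhood of $z\in J(f)$. By compactness of $J(f)$, each disk $B(z_m,\rho/2)$ contains a disk of fixed radius in the basin of infinity. By Koebe's distortion theorem, the basin of infinity fills a definite proportion of arbitrarily small disks centered at $z$. So $z$ is not a density point of $K(f)$, and the lemma follows from Lebesgue's density theorem. \qed

\end{document}
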